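\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}

\title{K-stability of hyperelliptic Fano 3-folds via plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abban, Cheltsov, Dubouloz, Fujita, Kishimoto and Park on the K-stability of singular hyperelliptic Fano 3-folds.
It rests on an elementary estimate on a rational scroll that does not involve the branch surface.
\end{abstract}

\maketitle

\section{Introduction}
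\label{section:introduction}

A complex Fano 3-fold $X$ with canonical Gorenstein singularities is \emph{hyperelliptic} if $|-K_X|$ defines a morphism that is not an embedding.
Przyjalkowski, Cheltsov and Shramov sorted these 3-folds into Families $H_1,\ldots,H_{47}$ \cite[Theorem~1.5]{PCS}.
Only $H_1$, $H_2$, $H_3$, $H_4$, $H_6$, $H_9$ have smooth members.
For the other $41$ families, Abban, Cheltsov, Dubouloz, Fujita, Kishimoto and Park obtained the following result.

\begin{maintheorem*}[\cite{ACDFKP}]
Let $X$ be a hyperelliptic Fano 3-fold.
\begin{enumerate}
\item If $X$ is general in one of Families $H_5$, $H_7$, $H_8$, $H_{11}$, $H_{12}$, $H_{13}$, then $X$ is K-stable.
\item The hypersurfaces
\begin{align}
\{w^2=z^3x+t^3y\}&\subset\PP(1_x,1_y,3_z,3_t,5_w),\label{equation:H10}\\
\{w^2=tz(t+z)\}&\subset\PP(1_x,1_y,4_z,4_t,6_w)\label{equation:H17}
\end{align}
belong to Families $H_{10}$ and $H_{17}$, respectively, and both are K-polystable.
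\item If $X$ lies in one of Families $H_{14},H_{15},H_{16},H_{18},\ldots,H_{47}$, then $X$ is K-unstable.
\end{enumerate}
\end{maintheorem*}

The purpose of this note is to simplify the proof.
Each of these 3-folds is the anticanonical model of a double cover of a $\PP^2$-bundle over $\PP^1$.
In \cite{ACDFKP}, part (1) is proved by choosing a symmetric member in each family and estimating local stability thresholds along flags adapted to its branch surface, with the theory of toric plt flags and adequate dominants from \cite{Fujita2024}.
One then needs the finiteness of its automorphism group and the openness of K-stability.
Part (2) is deduced there from the theory of torus actions of complexity one.

We instead bound the expected vanishing order of a divisor over the $\PP^2$-bundle without looking at the branch surface (Proposition~\ref{proposition:estimate}).
This takes only Gaussian elimination and inversion of adjunction on smooth varieties.
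In part (1), the branch surface then enters through the log canonical thresholds of the plane quartics that it cuts on the fibers.
Part (2) follows from the same proposition and one ordinary blowup.
We use neither \cite{Fujita2024}, nor openness, nor the theory of complexity one actions, and we do not have to determine any automorphism group.

\begin{remark}
The proof shows what ``general'' can be taken to mean in part (1).
It suffices that all these quartics are reduced with at most nodes, and in Family $H_{13}$ ordinary cusps are allowed too.
\end{remark}

\begin{remark}
Several steps come from \cite{ACDFKP}: the passage to a log pair by means of \cite{LiuZhu}, the numbers in Lemma~\ref{lemma:numbers}, and the use of a group with no fixed point on $\PP^1$, which we need only in part (2).
Our proof of part (3) is essentially the one given there.
Applying inversion of adjunction to a basis adapted both to a valuation and to a flag is the idea of Abban and Zhuang \cite{AbbanZhuang}, and Proposition~\ref{proposition:estimate} is a variant, proved here from scratch, of Fujita's bound for local stability thresholds by barycenters of Okounkov bodies \cite[Theorem~11.15]{Fujita2021}.
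Estimating a boundary separately through its log canonical threshold is a familiar interpolation argument; compare \cite{Dervan}.
\end{remark}

Let us fix notation for Families $H_n$ with $n\geqslant 4$.
By \cite[Theorem~1.5]{PCS}, each of them corresponds to a triple of integers $d_1\geqslant d_2\geqslant d_3\geqslant 0$. Put $d=d_1+d_2+d_3$ and
$$
\FF=\mathrm{Proj}\big(\mathcal{O}_{\PP^1}(d_1)\oplus\mathcal{O}_{\PP^1}(d_2)\oplus\mathcal{O}_{\PP^1}(d_3)\big).
$$
Denote by $M$ the tautological class and by $L$ the class of a fiber of $\FF\to\PP^1$.
The members $X$ of the family are the anticanonical models of the double covers $\pi\colon V\to\FF$ branched over surfaces
$$
B\in|4M-2(d-2)L|
$$
such that $V$ has canonical singularities or, equivalently, $(\FF,\frac12B)$ is klt. Here $-K_V\sim\pi^*M$ and $(-K_X)^3=2d$.
We use the standard coordinates $(x_1:x_2:x_3;t_1:t_2)$ on $\FF$, where $x_i$ is a section of $M-d_iL$ and $t_1,t_2$ are sections of $L$, and we set $D=\{x_1=0\}$.

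\section{Proof of the Main Theorem}
\label{section:proof}

Let $E$ be a prime divisor over $\FF$. We call it \emph{horizontal} if its center dominates $\PP^1$.
We write $A_{\FF,\Delta}(E)=A_\FF(E)-\ord_E(\Delta)$ for its log discrepancy with respect to a pair $(\FF,\Delta)$.
Put $N_m=h^0(\FF,mM)$. By \cite[\S3]{BlumJonsson}, the expected vanishing order of $M$ along $E$ is
\begin{equation}
\label{equation:S}
S(M;E)=\lim_{m\to\infty}\frac{\max\ord_E(f_1\cdots f_{N_m})}{mN_m},
\end{equation}
the maximum being taken over all bases $f_1,\ldots,f_{N_m}$ of $H^0(\FF,mM)$. Set
$$
\beta(E)=A_\FF(E)-\tfrac12\ord_E(B)-S(M;E).
$$
We say that $E$ is of \emph{product type} if the filtration of $\bigoplus_mH^0(\FF,mM)$ defined by $\ord_E$ is the weight filtration of an $M$-linearized $\mathbb{G}_m$-action on $\FF$ that preserves $B$.
The next lemma contains all that we need from the general theory of K-stability.

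\begin{lemma}
\label{lemma:criterion}
Let $X$ be as above.
\begin{enumerate}
\item If $\beta(E)<0$ for some $E$, then $X$ is K-unstable.
\item If $\beta(E)>0$ for all $E$, then $X$ is K-stable.
\item Let $G$ be a finite group acting on $\FF$ and preserving $B$.
If $\beta(E)\geqslant 0$ for all $G$-invariant $E$, and each of them with $\beta(E)=0$ is of product type, then $X$ is K-polystable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\FF'$ be the image of the birational morphism given by $|M|$, a rational normal scroll, and let $B'$ be the pushforward of $B$.
As $-(K_\FF+\frac12B)\sim_{\mathbb{Q}}M$, the pair $(\FF',\frac12B')$ is log Fano and $\beta$ is its usual $\beta$-invariant.
Since
\begin{equation}
\label{equation:sections}
H^0(V,-mK_V)=H^0(\FF,mM)\oplus H^0\big(\FF,(m-2)M+(d-2)L\big)
\end{equation}
and the second summand vanishes for $m=1$, the anticanonical morphism of $X$ is the double cover $\theta\colon X\to\FF'$ induced by $\pi$.
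It satisfies $K_X=\theta^*(K_{\FF'}+\frac12B')$.
Crepant finite Galois covers of log Fano pairs preserve K-semistability and K-polystability in both directions \cite[Theorem~1.2]{LiuZhu}, so these two properties can be checked on $(\FF',\frac12B')$.

By the valuative criterion \cite{Fujita2019,Li}, a log Fano pair is K-unstable if $\beta$ takes a negative value, and K-stable if $\beta$ is always positive.
This gives (1), and shows in case (2) that $X$ is K-polystable.
If $X$ were not K-stable, it would carry a non-trivial $\mathbb{G}_m$-action.
This action would descend along the anticanonical morphism to a non-trivial action on $(\FF',\frac12B')$, which a K-stable pair cannot have.

In case (3), the pair is K-semistable, because this can be tested on $G$-invariant divisors \cite[Theorem~1.2]{Zhuang}.
Its K-polystability can be tested on $G$-equivariant normal test configurations \cite[Theorem~1.1]{Zhuang}.
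A non-trivial one with zero Futaki invariant is special \cite[Theorem~7]{LiXu}.
Hence it is the test configuration of a multiple of $\ord_E$ for a $G$-invariant $E$, and its Futaki invariant is a positive multiple of $\beta(E)$ \cite[\S\S5--6]{Fujita2019}.
So $E$ is of product type, and the test configuration is a product.
\end{proof}

\subsection{K-unstable cases}
The space $H^0(\FF,mM)$ has a basis formed by the monomials
\begin{equation}
\label{equation:monomials}
t_1^{e_1}t_2^{e_2}x_1^{a_1}x_2^{a_2}x_3^{a_3},\qquad a_1+a_2+a_3=m,\qquad e_1+e_2=a_1d_1+a_2d_2+a_3d_3.
\end{equation}
Write their product as $(t_1t_2)^{n_0}x_1^{n_1}x_2^{n_2}x_3^{n_3}$, where the positive integers $n_i$ depend on $m$.

\begin{lemma}
\label{lemma:numbers}
The limits $s_i=\lim_{m\to\infty}n_i/(mN_m)$ are
$$
s_0=\frac{d^2+d_1^2+d_2^2+d_3^2}{8d},\qquad s_i=\frac{d+d_i}{4d}\quad(i=1,2,3).
$$
\end{lemma}

\begin{proof}
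Each triple $(a_1,a_2,a_3)$ occurs $1+\sum a_jd_j$ times in \eqref{equation:monomials}.
So, for $i\geqslant1$, the number $s_i$ is the ratio of the mean values of $y_i\sum d_jy_j$ and $\sum d_jy_j$ on the triangle $\{y\in\mathbb{R}^3_{\geqslant0}:y_1+y_2+y_3=1\}$.
The mean values of $y_i$, $y_i^2$ and $y_iy_j$ with $j\ne i$ are $\frac13$, $\frac16$ and $\frac1{12}$, so this ratio is $\frac{d+d_i}{12}\cdot\frac3d$.
The value of $s_0$ follows from $2n_0=d_1n_1+d_2n_2+d_3n_3$.
\end{proof}

\begin{corollary}
Part $(3)$ of the Main Theorem holds.
\end{corollary}

\begin{proof}
For the fiber $F=\{t_1=0\}$, the monomial basis gives $\beta(F)\leqslant 1-s_0$. By Lemma~\ref{lemma:criterion}, it is enough to see that $s_0>1$.
Since $d_1^2+d_2^2+d_3^2\geqslant d^2/3$, we have $s_0\geqslant d/6$, with equality only if $d_1=d_2=d_3$.
Thus $s_0>1$ whenever $d\geqslant6$, except for the triple $(2,2,2)$ of Family $H_9$.
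By \cite[Theorem~1.5]{PCS}, the only family in part (3) with $d<6$ is $H_{18}$. Its triple is $(4,1,0)$, and $s_0=\frac{21}{20}$.
\end{proof}

\subsection{K-stable cases}
Parts (1) and (2) both follow from the next estimate, in which the surface $B$ plays no role. Note that $s_1\geqslant s_2\geqslant s_3$.

\begin{proposition}
\label{proposition:estimate}
Let $E$ be a prime divisor over $\FF$.
\begin{enumerate}
\item If $F$ is a fiber that meets the center of $E$, then
$$
S(M;E)\leqslant s_0\ord_E(F)+s_1A_{\FF,F}(E).
$$
\item If $E$ is horizontal, then
$$
S(M;E)\leqslant s_1\ord_E(D)+s_2A_{\FF,D}(E).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ be a point of the center of $E$, and let $F$ be the fiber through $p$. After a linear change of $t_1,t_2$, we have $F=\{t_1=0\}$.
Let $k$ be the smallest index with $x_k(p)\ne0$, and let $i<j$ be the other two indices.
Substitutions $x_l\mapsto x_l+\lambda t_2^{d_k-d_l}x_k$ with $l>k$ do not change $D$, and they allow us to assume that $p$ is the origin of the chart $t_2=x_k=1$ with coordinates $t_1,x_i,x_j$.
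In this chart, \eqref{equation:monomials} is a list of $N_m$ distinct monomials.
Order the monomials $t_1^ex_i^ax_j^b$ lexicographically by $(e,a,b)$.

Take a basis $f_1,\ldots,f_{N_m}$ that attains the maximum in \eqref{equation:S}, numbered so that $\ord_E(f_r)$ is non-increasing.
Subtracting from $f_r$ a linear combination of $f_1,\ldots,f_{r-1}$ does not decrease $\ord_E(f_r)$.
By Gaussian elimination, we may therefore assume that the smallest monomials of the $f_r$ are pairwise distinct.
Then they exhaust the list \eqref{equation:monomials}, so the smallest monomial of $f=f_1\cdots f_{N_m}$ is $t_1^{n_0}x_i^{n_i}x_j^{n_j}$.
In terms of the line $\ell=\{t_1=x_i=0\}$, this says that
$$
\mathrm{div}(f)=n_0F+\Gamma,\qquad \Gamma|_F=n_i\ell+\Omega,\qquad (\Omega\cdot\ell)_p=n_j,
$$
where $\Gamma$ and $\Omega$ are effective divisors not containing $F$ and $\ell$, respectively.

Recall inversion of adjunction \cite[Theorem~5.50]{KollarMori}: if $H$ is a smooth prime divisor on a smooth variety $Y$, and $\Delta$ is an effective $\mathbb{Q}$-divisor not containing $H$, then $(Y,H+\Delta)$ is log canonical at every point of $H$ at which $(H,\Delta|_H)$ is.
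It shows that $(F,\ell+\frac1{n_j}\Omega)$ is log canonical at $p$.
Hence every prime divisor $R$ over $F$ whose center contains $p$ satisfies
\begin{equation}
\label{equation:fiber}
\ord_R(\Gamma|_F)\leqslant n_i\ord_R(\ell)+n_jA_{F,\ell}(R).
\end{equation}
The numbers $\ord_R(\ell)$ and $A_{F,\ell}(R)$ are non-negative, and their sum is $A_F(R)$.

To prove (1), put $n=\max\{n_i,n_j\}$. By \eqref{equation:fiber}, the pair $(F,\frac1n\Gamma|_F)$ is log canonical at $p$.
By inversion of adjunction, so is $(\FF,F+\frac1n\Gamma)$. Therefore
$$
\ord_E(f)\leqslant n_0\ord_E(F)+nA_{\FF,F}(E).
$$
It remains to divide by $mN_m$ and let $m\to\infty$.

To prove (2), we choose $p$ as follows. Take a log resolution of $(\FF,D)$ on which $E$ is a smooth divisor, and let $F$ be a general fiber.
By Bertini's theorem, the preimage $\widetilde{F}$ of $F$ is a smooth surface, birational to $F$ and transversal to all strata of the divisors involved.
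As $E$ is horizontal, it meets $\widetilde{F}$. A component $R$ of $E\cap\widetilde{F}$ satisfies
$$
A_F(R)=A_\FF(E),\qquad \ord_R(D|_F)=\ord_E(D).
$$
Let $p$ be a point of the center of $R$. For every $m$ we have $\ord_E(f)=\ord_E(\Gamma)\leqslant\ord_R(\Gamma|_F)$, so in the limit \eqref{equation:fiber} gives
$$
S(M;E)\leqslant s_i\ord_R(\ell)+s_jA_{F,\ell}(R).
$$
If $i=1$, then $\ell=D|_F$ and $s_j\leqslant s_2$, and (2) follows.
If $i=2$, the right hand side is at most $s_2A_\FF(E)=s_2\ord_E(D)+s_2A_{\FF,D}(E)$, and (2) follows again.
\end{proof}

\begin{corollary}
\label{corollary:stable}
Suppose that $B$ cuts out a reduced quartic curve on every fiber of $\FF\to\PP^1$. Then $X$ is K-stable in each of the following cases:
\begin{itemize}
\item $s_0<1$, $s_1<\frac12$, and these quartics have at most nodes;
\item $(d_1,d_2,d_3)=(3,2,0)$, and these quartics have at most nodes and ordinary cusps.
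\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:criterion}, it suffices to show that $\beta(E)>0$ for all $E$.
Let $F$ be a fiber that meets the center of $E$. Put $c=1$ in the first case and $c=\frac56$ in the second.
Then $(F,cB|_F)$ is log canonical, so inversion of adjunction gives $c\ord_E(B)\leqslant A_{\FF,F}(E)$.
Together with Proposition~\ref{proposition:estimate}(1), this yields
\begin{equation}
\label{equation:beta}
\beta(E)\geqslant(1-s_0)\ord_E(F)+\Big(1-s_1-\frac1{2c}\Big)A_{\FF,F}(E).
\end{equation}
The numbers $\ord_E(F)$ and $A_{\FF,F}(E)$ are non-negative with positive sum, which settles the first case.

In the second case $(s_0,s_1,s_2)=(\frac{19}{20},\frac25,\frac7{20})$, and \eqref{equation:beta} reads $\beta(E)\geqslant\frac1{20}\ord_E(F)$.
So we may assume that $E$ is horizontal. Then $\frac12\ord_E(B)\leqslant\frac35A_\FF(E)$, and Proposition~\ref{proposition:estimate}(2) gives
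$$
\beta(E)\geqslant\Big(\frac35A_\FF(E)-\frac12\ord_E(B)\Big)+\frac1{20}A_{\FF,D}(E)\geqslant\frac1{20}A_{\FF,D}(E).
$$
As $D$ is smooth, $A_{\FF,D}(E)>0$ unless $E=D$. For $E=D$, the bracket is at least $\frac35-\frac12>0$.
\end{proof}

The surface $B$ has an equation $\sum c_a(t_1,t_2)x_1^{a_1}x_2^{a_2}x_3^{a_3}=0$, where $a_1+a_2+a_3=4$ and $c_a$ is a form of degree $\sum a_id_i-2d+4$, equal to zero if this number is negative.
For the families in part (1), the data are as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{Family}&(d_1,d_2,d_3)&s_0&s_1&\deg c_a\\ \hline
H_5&(2,1,0)&7/12&5/12&2a_1+a_2-2\\
H_7&(2,2,0)&3/4&3/8&2a_1+2a_2-4\\
H_8&(2,2,1)&17/20&7/20&a_1+a_2-2\\
H_{11}&(3,1,0)&13/16&7/16&3a_1+a_2-4\\
H_{12}&(3,1,1)&9/10&2/5&2a_1-2\\
H_{13}&(3,2,0)&19/20&2/5&3a_1+2a_2-6
\end{array}
$$
In every row $s_0<1$ and $s_1<\frac12$. Thus Corollary~\ref{corollary:stable} and the next lemma prove part (1) of the Main Theorem.

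\begin{lemma}
Let $B$ be general in one of these six cases. Then $B$ cuts out a reduced quartic on every fiber, and its singular points are nodes, apart from one ordinary cusp in Family $H_{13}$.
\end{lemma}

\begin{proof}
Put $Z=\{x_1=x_2=0\}$. We examine in turn the points of $\FF\setminus D$, of $D\setminus Z$ and of $Z$.

In every row, $\deg c_a\geqslant0$ when $a_1\geqslant2$.
So the equations of the surfaces $B$, restricted to a given fiber, include $x_1^2Q$ for all quadratic forms $Q$. Hence they realize all $2$-jets on this fiber at a given point $p\notin D$.
For the restriction to be singular at $p$ without having a node there, its value, its two first derivatives and its Hessian determinant must vanish.
This is a condition of codimension $4>\dim\FF$, so a general $B$ satisfies it at no point of $\FF\setminus D$.

In Family $H_{12}$, the equation of $B$ is $x_1\big(g(x_2,x_3)+x_1(\cdots)\big)=0$, where $g$ is a general cubic form with constant coefficients.
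Thus each quartic consists of the line $x_1=0$ and a cubic that meets it transversally, and we are done with this family.

In Family $H_{11}$, the only term not divisible by $x_1$ is a non-zero constant multiple of $x_2^4$, so $B$ misses $D\setminus Z$.
In the other four families, $\deg c_a\geqslant0$ when $a_2\geqslant3$, so all $1$-jets on the fiber are realized at each point of $D\setminus Z$.
To be singular at such a point is a condition of codimension $3>\dim D$. Hence all the quartics are smooth along $D\setminus Z$.

Near $Z$, put $x_3=1$. By the table, the equation of $B$ begins with
$$
\lambda x_1\ \ (H_5),\qquad Q(x_1,x_2)\ \ (H_7,H_8),\qquad x_1\big(\lambda x_2+h(t_1,t_2)x_1\big)\ \ (H_{11}),\qquad \lambda x_1^2+\lambda'x_2^3\ \ (H_{13}).
$$
Here $\lambda,\lambda'$ are non-zero constants, $Q$ is a non-degenerate quadratic form with constant coefficients, and $h$ is a quadratic form.
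The omitted terms have higher order in $x_1,x_2$, which are given the weights $3,2$ in Family $H_{13}$.
On every fiber we obtain a smooth point, a node, a node and an ordinary cusp, respectively.
\end{proof}

\subsection{K-polystable cases}
The triples of Families $H_{10}$ and $H_{17}$ are $(d,0,0)$ with $d=3$ and $d=4$. Take $B=D+T$, where $T=\{q=0\}$ and
$$
q=\begin{cases}
t_1x_2^3+t_2x_3^3&\text{if }d=3,\\
x_2x_3(x_2+x_3)&\text{if }d=4.
\end{cases}
$$
The next proposition gives part (2) and finishes the proof of the Main Theorem.

\begin{proposition}
The pair $(\FF,\frac12B)$ is klt. The corresponding 3-fold $X$ is the hypersurface \eqref{equation:H10} if $d=3$ and the hypersurface \eqref{equation:H17} if $d=4$, and it is K-polystable.
\end{proposition}

\begin{proof}
Let $\rho\colon\widetilde{\FF}\to\FF$ be the blowup of the curve $\{x_2=x_3=0\}$, and let $D_\infty$ be its exceptional divisor.
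Then $\widetilde{\FF}$ is a $\PP^1$-bundle over $\PP^1_{t_1,t_2}\times\PP^1_{x_2,x_3}$.
The strict transform $\widetilde{D}$ and the divisor $D_\infty$ are disjoint sections, and the strict transform $\widetilde{T}$ is the preimage of the smooth curve $\{q=0\}$.
Put $\Delta=D+\frac23T$. As $T$ has multiplicity $3$ along the blown up curve, we have
$$
\rho^*(K_\FF+\Delta)=K_{\widetilde{\FF}}+\widetilde{D}+D_\infty+\tfrac23\widetilde{T}.
$$
The boundary on the right has simple normal crossings, and its components of coefficient $1$ are disjoint.
So $A_{\FF,\Delta}(E)\geqslant0$ for all $E$, with equality only for $D$ and $D_\infty$.
Since $\frac12B\leqslant\frac34\Delta$, the pair $(\FF,\frac12B)$ is klt.

Give $x,y,z,t,w$ the weights $1,1,d,d,d+2$.
For $0\leqslant l<d$, the substitution $(x_1,x_2,x_3,t_1,t_2)=(1,z,t,x,y)$ identifies $H^0(\FF,kM+lL)$ with the space of forms of weighted degree $dk+l$ in $x,y,z,t$.
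By \eqref{equation:sections}, the anticanonical ring of $V$ is therefore the $d$-th Veronese subring of $\mathbb{C}[x,y,z,t,w]/(w^2-q)$.
This identifies $X$ with \eqref{equation:H10} or \eqref{equation:H17}.

Let $G$ be the finite group generated by the two maps that send $(x_1:x_2:x_3;t_1:t_2)$ to
$$
(x_1:x_3:x_2;t_2:t_1)\qquad\text{and}\qquad\big(x_1:(-1)^dx_2:x_3;-t_1:t_2\big).
$$
It preserves $B$ and fixes no point of $\PP^1_{t_1,t_2}$, so every $G$-invariant prime divisor $E$ over $\FF$ is horizontal.
Since $s_1=\frac12$ and $s_2=\frac14$, Proposition~\ref{proposition:estimate}(2) gives
$$
\beta(E)\geqslant\frac34A_\FF(E)-\frac34\ord_E(D)-\frac12\ord_E(T)=\frac34A_{\FF,\Delta}(E).
$$
Thus $\beta(E)\geqslant0$, and $\beta(E)=0$ is possible only for $D$ and $D_\infty$.
The orders of a section of $mM$ along these two divisors are the minima of $a_1$ and of $m-a_1$ over its monomials.
Hence both are of product type, for the $\mathbb{G}_m$-action that scales $x_1$ and for its inverse.
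By Lemma~\ref{lemma:criterion}(3), the 3-fold $X$ is K-polystable.
\end{proof}

\end{document}
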